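\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\let\wt=\widetilde
\let\wh=\widehat

\begin{document}

\title[The profile decomposition in Orlicz spaces]{A short proof of the profile decomposition in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of H.~Bahouri and G.~Perelman on the lack of compactness of the embedding of $H^N(\R^{2N})$ into the exponential Orlicz space. The proof rests on an elementary inequality which bounds the Orlicz norm of a function by the largest normalized value of its frequency truncations. These values are scalar products with the Fourier version of Moser's example, so that scales, cores and profiles come out of a single Hilbert space iteration. No preliminary decomposition into scales is needed, and the profiles are radial from the start.
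\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Setting of the problem and main result}
Let $N\geq1$ be an integer and let $\wh u(\xi)=\int_{\R^{2N}}\e^{-ix\cdot\xi}u(x)\,dx$. The Sobolev space $H^N=H^N(\R^{2N})$ is the set of $u\in L^2(\R^{2N})$ for which $\|u\|^2_{\dot H^N}:=\langle u,u\rangle$ is finite, where
$$
\langle u,v\rangle:=\frac1{(2\pi)^{2N}}\int_{\R^{2N}}|\xi|^{2N}\,\wh u(\xi)\,\overline{\wh v(\xi)}\,d\xi\,.
$$
It is normed by $(\|u\|^2_{L^2}+\|u\|^2_{\dot H^N})^{1/2}$. Its elements may be unbounded, but by the inequalities of Moser--Trudinger type \cite{M,A} they belong to the following space.

\begin{defi}
The Orlicz space $\cL$ is the set of measurable functions $u$ on $\R^{2N}$ such that
$$
\|u\|_{\cL}:=\inf\Big\{\lambda>0\,:\ \int_{\R^{2N}}\big(\e^{|u(x)|^2/\lambda^2}-1\big)\,dx\leq1\Big\}<\infty\,.
$$
\end{defi}

The embedding $H^N\hookrightarrow\cL$ is not compact, even on functions supported in a fixed ball. For $N=1$ this is shown by Moser's example \cite{M,Lions}
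$$
f_\alpha(x)=\frac1{\sqrt{2\pi\alpha}}\,\min\Big(\log^+\frac1{|x|},\,\alpha\Big),\qquad\alpha\to\infty\,.
$$
To describe all the obstructions to compactness, we use the vocabulary of \cite{BMM1,BP}.

\begin{defi}\label{orth}
A scale is a sequence $\underline\alpha=(\alpha_n)$ of positive numbers tending to infinity, a core is a sequence $\underline x=(x_n)$ in $\R^{2N}$, and a profile is an element $\varphi$ of $L^2(\R_+)$. Two scales $\underline\alpha$ and $\underline{\tilde\alpha}$ are orthogonal if $|\log(\tilde\alpha_n/\alpha_n)|\to\infty$. Two triplets $(\underline\alpha,\underline x,\varphi)$ and $(\underline{\tilde\alpha},\underline{\tilde x},\wt\varphi)$ are orthogonal if either their scales are orthogonal, or $\tilde\alpha_n=\alpha_n$ for all $n$ and
$$
-\frac{\log|x_n-\tilde x_n|}{\alpha_n}\longrightarrow a\in[-\infty,+\infty[\,.
$$
In the second case, if $a>0$, it is further required that one of the primitives $\int_0^s\varphi$ and $\int_0^s\wt\varphi$ vanish for all $s<a$.
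\end{defi}

In two dimensions, Bahouri, Majdoub and Masmoudi \cite{BMM,BMM1} decomposed bounded sequences into orthogonal generalizations of Moser's example, by means of symmetrization and capacity estimates. Adimurthi and Tintarev \cite{AT} treated bounded plane domains using the maps $z\mapsto\zeta+z^j$. The radial case in dimension four is due to Ben Ayed and Zghal \cite{BZ}. For other critical embeddings, see \cite{So,G,BCK}.

The general case was settled by Bahouri and Perelman \cite{BP} through Fourier analysis. Their proof first splits the sequence into $\log$-oscillating components, a notion due to Bahouri \cite{H}, by a theorem of G\'erard \cite{G}. A second iteration, carried out within each component, produces cores, together with profiles defined on $\R_+\times\mathbb S^{2N-1}$. These profiles are then replaced by their spherical means. Each of the three operations leaves an error, which needs its own estimate in $\cL$.

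Our purpose is to prove their theorem with one iteration and one estimate in $\cL$. Let $\omega_{2N-1}$ be the measure of $\mathbb S^{2N-1}$, and put
$$
C_N=\frac1{(2\pi)^N\sqrt{\omega_{2N-1}}}\,,\qquad \wt C_N=\frac{\sqrt{\omega_{2N-1}}}{(2\pi)^N}\,\cdot
$$
For $\alpha>0$, $y\in\R^{2N}$ and $\varphi\in L^2(\R_+)$, define the elementary concentration
\begin{equation}\label{defT}
T_{\alpha,y}\varphi\,(x):=\frac{C_N}{\sqrt\alpha}\int_{|\xi|\geq1}\frac{\e^{i(x-y)\cdot\xi}}{|\xi|^{2N}}\,\varphi\Big(\frac{\log|\xi|}\alpha\Big)\,d\xi\,,
\end{equation}
the integral being an inverse Fourier transform in $L^2$.

\begin{thm}[Bahouri--Perelman]\label{main}
Suppose that $u_n\wto0$ in $H^N(\R^{2N})$, that $\limsup_{n\to\infty}\|u_n\|_{\cL}=A_0>0$, and that
\begin{equation}\label{tight}
\lim_{R\to\infty}\,\limsup_{n\to\infty}\int_{|x|\geq R}|u_n|^2\,dx=0\,.
\end{equation}
After passing to a subsequence, one can find pairwise orthogonal triplets $(\underline\alpha^{(j)},\underline x^{(j)},\varphi^{(j)})_{j\geq1}$ such that the remainders defined by
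\begin{equation}\label{decomp}
u_n=\sum_{j=1}^\ell T_{\alpha^{(j)}_n,\,x^{(j)}_n}\,\varphi^{(j)}+r_n^{(\ell)}
\end{equation}
satisfy
\begin{equation}\label{small}
\lim_{\ell\to\infty}\,\limsup_{n\to\infty}\|r_n^{(\ell)}\|_{\cL}=0
\end{equation}
and, for every $\ell\geq1$,
\begin{equation}\label{energy}
\|u_n\|^2_{\dot H^N}=\sum_{j=1}^\ell\|\varphi^{(j)}\|^2_{L^2(\R_+)}+\|r_n^{(\ell)}\|^2_{\dot H^N}+o(1),\qquad n\to\infty\,.
\end{equation}
\end{thm}

The estimate in $\cL$ involves the frequency truncations
$$
S_\beta v(x):=\frac1{(2\pi)^{2N}}\int_{|\xi|\leq\e^\beta}\e^{ix\cdot\xi}\,\wh v(\xi)\,d\xi\,,\qquad\beta\geq0\,,
$$
and the two norms
$$
\|v\|_*:=\sup_{\beta\geq1}\frac{\|S_\beta v\|_{L^\infty}}{\sqrt\beta}\,,\qquad
\|v\|^2_{H^{1/2}}:=\frac1{(2\pi)^{2N}}\int_{\R^{2N}}(1+|\xi|)\,|\wh v(\xi)|^2\,d\xi\,.
$$
It is proved in the Appendix, independently of the rest of the paper.

\begin{prop}\label{refined}
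Every $v\in H^{1/2}(\R^{2N})$ satisfies
$$
\|v\|_{\cL}\leq2\max\big(\|v\|_*\,,\,\|v\|_{H^{1/2}}\big)\,.
$$
\end{prop}

\begin{rems}\quad
\begin{itemize}
\item The proof gives the following quantitative form of \eqref{small}:
\begin{equation}\label{quant}
\limsup_{n\to\infty}\|r_n^{(\ell)}\|_{\cL}\leq2\,\wt C_N\,\|\varphi^{(\ell+1)}\|_{L^2(\R_+)}\,.
\end{equation}
\item We never use that $N$ is an integer. The argument applies unchanged to $H^{d/2}(\R^d)$ for every $d\geq2$.
\item Several ideas are borrowed. Proposition \ref{refined} is a limiting analogue of the refined Sobolev inequalities of G\'erard, Meyer and Oru \cite{GMO}. Its proof uses the device of Chemin and Xu \cite{CX}, which is to cut the frequencies at a height depending on the level set. Deducing a profile decomposition from such an inequality, one profile at a time, is a standard scheme (see \cite{KV}, and \cite{So,ST} for the iteration).
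\item Apart from \cite{BP}, the closest work is \cite{AT}. There, in two dimensions, radial profiles are obtained as weak limits associated with non-surjective isometries, and concentration is detected through averages over small discs, with the help of rearrangements. Proposition \ref{refined} is a quantitative counterpart of that step, valid in all dimensions. The concentrations \eqref{defT} are those of \cite{BP}, and Lemma \ref{lemorth} below adapts the orthogonality argument of \cite[Lemma 3.1]{BP}.
\end{itemize}
\end{rems}

\subsection{Layout of the paper}
Section \ref{back} collects three identities for the operators $T_{\alpha,y}$. Theorem \ref{main} is proved in Section \ref{proof}, and Proposition \ref{refined} in Section \ref{app}. No result of the papers quoted above is used: we need only the theorems of Plancherel, Rellich and Riemann--Lebesgue, and weak compactness in $L^2$.

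The letter $C$ stands for constants depending only on $N$. The scalar product of $L^2(\R_+)$ is written $(\cdot\,,\cdot)$, and its norm $\|\cdot\|$.

\section{Background material}\label{back}

For $\rho\geq0$, let
$$
m(\rho):=\frac1{\omega_{2N-1}}\int_{\mathbb S^{2N-1}}\e^{-i\rho\,\omega_1}\,d\omega=C\int_{-1}^1\e^{-i\rho\tau}(1-\tau^2)^{N-\frac32}\,d\tau\,.
$$
The function $m$ is continuous, $|m|\leq m(0)=1$, and $m(\rho)\to0$ as $\rho\to\infty$ by the Riemann--Lebesgue lemma.

\begin{lem}
Let $\alpha,\tilde\alpha,\beta>0$, $y,\tilde y\in\R^{2N}$, $\theta,\chi\in L^2(\R_+)$ and $v\in H^N$. Then
\begin{align}
\|T_{\alpha,y}\theta\|^2_{L^2}&=\int_0^\infty\e^{-2N\alpha t}\,|\theta(t)|^2\,dt\,,\label{L2}\\
\langle T_{\alpha,y}\theta,T_{\tilde\alpha,\tilde y}\chi\rangle&=\frac1{\sqrt{\alpha\tilde\alpha}}\int_0^\infty m\big(\e^s|y-\tilde y|\big)\,\theta\Big(\frac s\alpha\Big)\,\overline\chi\Big(\frac s{\tilde\alpha}\Big)\,ds\,,\label{gram}\\
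S_\beta v(y)-S_0v(y)&=\wt C_N\sqrt\alpha\;\big\langle v,T_{\alpha,y}\one_{[0,\beta/\alpha]}\big\rangle\,.\label{dual}
\end{align}
\end{lem}

\begin{proof}
Since $(2\pi)^{2N}C_N=1/\wt C_N$, the Fourier transform of $T_{\alpha,y}\theta$ is
$$
\frac{\one_{\{|\xi|\geq1\}}}{\wt C_N\sqrt\alpha}\;\frac{\e^{-iy\cdot\xi}}{|\xi|^{2N}}\;\theta\Big(\frac{\log|\xi|}\alpha\Big)\,.
$$
Inserting this in the definition of $\langle\cdot\,,\cdot\rangle$ gives \eqref{dual}. For the other two identities, use Plancherel's formula and the coordinates $\xi=\e^s\omega$, in which $|\xi|^{-2N}d\xi=ds\,d\omega$, and note that $(2\pi)^{2N}\wt C_N^2=\omega_{2N-1}$.
\end{proof}

By \eqref{L2} and \eqref{gram}, $T_{\alpha,y}$ maps $L^2(\R_+)$ into $H^N$ and preserves scalar products. For $v\in H^N$, we define $T^*_{\alpha,y}v\in L^2(\R_+)$ by $(T^*_{\alpha,y}v,\chi)=\langle v,T_{\alpha,y}\chi\rangle$ for all $\chi$. Thus
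$$
T^*_{\alpha,y}T_{\alpha,y}=\mathrm{Id}\qquad\mbox{and}\qquad\|T^*_{\alpha,y}v\|\leq\|v\|_{\dot H^N}\,.
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{bern}
\|S_\beta v\|_{L^\infty}\leq C\,\e^{N\beta}\,\|v\|_{L^2}\,,\qquad\beta\geq0\,.
\end{equation}
Together with \eqref{dual} for $\alpha=\beta$, this shows that $\|v\|_*\leq C\|v\|_{H^N}$. In particular, Proposition \ref{refined} contains the embedding $H^N\hookrightarrow\cL$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Scheme of the proof}
Call a sequence \emph{admissible} if it is bounded in $H^N$ and tends to $0$ in $L^2$. The sequence $(u_n)$ is admissible by Rellich's theorem and \eqref{tight}. So is $(T_{\alpha_n,x_n}\varphi)$ for any triplet, by \eqref{L2} and dominated convergence. Hence every remainder in \eqref{decomp} will be admissible.

An admissible sequence $(v_n)$ tends to $0$ in $H^{1/2}$, because $\|v\|^2_{H^{1/2}}\leq\|v\|^2_{L^2}+\|v\|_{L^2}\|\nabla v\|_{L^2}$. Proposition \ref{refined} therefore yields
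\begin{equation}\label{control}
\limsup_{n\to\infty}\|v_n\|_{\cL}\leq2\limsup_{n\to\infty}\|v_n\|_*\,,
\end{equation}
and it remains to make the remainders small in the norm $\|\cdot\|_*$. We show first that a sequence which is not small in this norm carries a profile of comparable size, and next that this profile is orthogonal to those already removed. We then iterate.

\subsection{Extraction of a scale, a core and a profile}

\begin{lem}\label{lemext}
Let $(v_n)$ be admissible, with $\delta:=\limsup_{n\to\infty}\|v_n\|_*>0$. Let $\mathcal A$ be a finite, possibly empty, set of pairwise orthogonal scales. Along a subsequence, there is a triplet $(\underline\alpha,\underline x,\varphi)$ such that $\underline\alpha$ is equal or orthogonal to each element of $\mathcal A$, and
$$
T^*_{\alpha_n,x_n}v_n\wto\varphi\quad\mbox{in }L^2(\R_+)\,,\qquad\delta\leq\wt C_N\|\varphi\|\,.
$$
\end{lem}

\begin{proof}
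Along a subsequence, choose $\beta_n\geq1$ and $x_n\in\R^{2N}$ such that
$$
\beta_n^{-1/2}\,|S_{\beta_n}v_n(x_n)|\longrightarrow\delta\,.
$$
Since $\|v_n\|_{L^2}\to0$, inequality \eqref{bern} shows that $\beta_n\to\infty$ and that $S_0v_n(x_n)\to0$.

Extracting again, we may assume that $\beta_n/\tilde\alpha_n$ has a limit in $[0,\infty]$ for every $\underline{\tilde\alpha}\in\mathcal A$. If one of these limits lies in $]0,\infty[$, let $\underline\alpha$ be the corresponding element of $\mathcal A$. Otherwise let $\underline\alpha=(\beta_n)$. In both cases $\underline\alpha$ is equal or orthogonal to each element of $\mathcal A$, and $c_n:=\beta_n/\alpha_n$ tends to some $c\in\,]0,\infty[$.

After a last extraction, the bounded sequence $T^*_{\alpha_n,x_n}v_n$ has a weak limit $\varphi$. As $\one_{[0,c_n]}\to\one_{[0,c]}$ strongly in $L^2(\R_+)$, identity \eqref{dual} gives
$$
\delta=\lim_{n\to\infty}\frac{\wt C_N}{\sqrt{c_n}}\,\big|\big(T^*_{\alpha_n,x_n}v_n,\one_{[0,c_n]}\big)\big|=\frac{\wt C_N}{\sqrt c}\,\Big|\int_0^c\varphi(t)\,dt\Big|\leq\wt C_N\|\varphi\|\,.\qedhere
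$$
\end{proof}

\subsection{Orthogonality of the triplets}

\begin{lem}\label{lemorth}
Let $(\underline\alpha,\underline x,\varphi)$ and $(\underline{\tilde\alpha},\underline{\tilde x},\wt\varphi)$ be triplets whose scales are equal or orthogonal, and write $T_n=T_{\alpha_n,x_n}$, $\wt T_n=T_{\tilde\alpha_n,\tilde x_n}$. Suppose that a bounded sequence $(v_n)$ in $H^N$ satisfies
$$
T_n^*v_n\wto\varphi\neq0\qquad\mbox{and}\qquad\wt T_n^*v_n\wto0\,.
$$
Then, along a subsequence, the two triplets are orthogonal and $\wt T_n^*T_n\varphi\wto0$.
\end{lem}

\begin{proof}
If the scales are orthogonal, then so are the triplets. Moreover, when $\theta$ and $\chi$ have compact support in $]0,\infty[$, the integrand in \eqref{gram} vanishes for large $n$. By density, $\langle T_n\theta,\wt T_n\chi\rangle\to0$ for all $\theta,\chi\in L^2(\R_+)$, and in particular $\wt T_n^*T_n\varphi\wto0$.

If the scales are equal, pass to a subsequence such that
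$$
-\frac{\log|x_n-\tilde x_n|}{\alpha_n}\longrightarrow a\in[-\infty,+\infty]\,,
$$
with the convention $\log0=-\infty$. Then $\e^{\alpha_nt}|x_n-\tilde x_n|$ tends to $0$ for $t<a$, and to $\infty$ for $t>a$. By \eqref{gram} and dominated convergence, for all $\theta,\chi\in L^2(\R_+)$,
\begin{equation}\label{limit}
\langle T_n\theta,\wt T_n\chi\rangle=\int_0^\infty m\big(\e^{\alpha_nt}|x_n-\tilde x_n|\big)\,\theta(t)\,\overline\chi(t)\,dt\longrightarrow\big(\one_{\{t<a\}}\theta,\chi\big)\,.
\end{equation}
Apply this with $\theta=\chi=\one_{\{t<a\}}\varphi$. We obtain
$$
\|T_n\theta-\wt T_n\theta\|^2_{\dot H^N}=2\|\theta\|^2-2\,\mathrm{Re}\,\langle T_n\theta,\wt T_n\theta\rangle\longrightarrow0\,,
$$
and consequently
$$
\|\theta\|^2=(\varphi,\theta)=\lim_{n\to\infty}\langle v_n,T_n\theta\rangle=\lim_{n\to\infty}\langle v_n,\wt T_n\theta\rangle=0\,.
$$
Thus $\varphi$ vanishes almost everywhere on $\{t<a\}$. Since $\varphi\neq0$, this forces $a<+\infty$, and the triplets are orthogonal. Finally, \eqref{limit} shows that $\wt T_n^*T_n\varphi\wto\one_{\{t<a\}}\varphi=0$.
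\end{proof}

\subsection{Iteration and end of the proof}
Write $T_n^{(j)}=T_{\alpha_n^{(j)},x_n^{(j)}}$ and $r_n^{(0)}=u_n$. We construct the triplets one by one, together with infinite sets $\N=I_0\supset I_1\supset\cdots$, in such a way that, as $n\to\infty$ in $I_\ell$:
\begin{enumerate}
\item[(a)] the first $\ell$ triplets are pairwise orthogonal;
\item[(b)] $(T_n^{(j)})^*\,r_n^{(\ell)}\wto0$ for $1\leq j\leq\ell$;
\item[(c)] identity \eqref{energy} holds.
\end{enumerate}
All sequences are regarded as defined for every $n$. On the discarded indices, a new scale is set equal to $1$ and a core equal to $0$, while an old scale is reused as a whole.

There is nothing to check for $\ell=0$. Assume that rank $\ell$ has been reached, and set
$$
\delta_\ell:=\limsup_{n\to\infty,\ n\in I_\ell}\|r_n^{(\ell)}\|_*\,.
$$

Suppose that $\delta_\ell>0$. By (a), the distinct scales found so far are pairwise orthogonal. Lemma \ref{lemext}, applied to this set of scales and to $v_n=r_n^{(\ell)}$, provides a triplet of rank $\ell+1$ such that, along a subsequence of $I_\ell$,
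\begin{equation}\label{gain}
(T_n^{(\ell+1)})^*\,r_n^{(\ell)}\wto\varphi^{(\ell+1)}\,,\qquad\delta_\ell\leq\wt C_N\|\varphi^{(\ell+1)}\|\,.
\end{equation}
In view of (b), we may apply Lemma \ref{lemorth} to this triplet and to each of the previous ones in turn. Let $I_{\ell+1}$ be the resulting set of indices. Along it, (a) holds at rank $\ell+1$, and
$$
(T_n^{(j)})^*\,T_n^{(\ell+1)}\varphi^{(\ell+1)}\wto0\,,\qquad1\leq j\leq\ell\,.
$$
Since $r_n^{(\ell+1)}=r_n^{(\ell)}-T_n^{(\ell+1)}\varphi^{(\ell+1)}$, this gives (b) at rank $\ell+1$ for $j\leq\ell$. The case $j=\ell+1$ follows from \eqref{gain} and $T^*_{\alpha,y}T_{\alpha,y}=\mathrm{Id}$. Property (c) follows from
\begin{align*}
\|r_n^{(\ell+1)}\|^2_{\dot H^N}&=\|r_n^{(\ell)}\|^2_{\dot H^N}-2\,\mathrm{Re}\,\big((T_n^{(\ell+1)})^*r_n^{(\ell)},\varphi^{(\ell+1)}\big)+\|\varphi^{(\ell+1)}\|^2\\
&=\|r_n^{(\ell)}\|^2_{\dot H^N}-\|\varphi^{(\ell+1)}\|^2+o(1)\,.
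\end{align*}

If $\delta_\ell=0$, we stop and complete the family trivially. For $j>\ell$, we take $I_j=I_\ell$, $\delta_j=0$, $\varphi^{(j)}=0$, $x_n^{(j)}=0$ and
$$
\alpha_n^{(j)}=(n+1)^j\max\big(1,\alpha_n^{(1)},\dots,\alpha_n^{(\ell)}\big)\,.
$$
Then (a), (c) and the inequality in \eqref{gain} hold at every rank.

Now choose $n_1<n_2<\cdots$ with $n_k\in I_k$. Along this subsequence all the triplets are pairwise orthogonal, and \eqref{energy} holds for every $\ell$. In particular,
$$
\sum_{j\geq1}\|\varphi^{(j)}\|^2\leq\sup_n\|u_n\|^2_{\dot H^N}<\infty\,.
$$
By \eqref{control} and \eqref{gain}, along the same subsequence,
$$
\limsup_{n\to\infty}\|r_n^{(\ell)}\|_{\cL}\leq2\delta_\ell\leq2\,\wt C_N\|\varphi^{(\ell+1)}\|\stackrel{\ell\to\infty}\longrightarrow0\,.
$$
This proves \eqref{quant} and \eqref{small}, and hence Theorem \ref{main}. The assumption $A_0>0$ only ensures that $\varphi^{(1)}\neq0$, since $A_0\leq2\delta_0\leq2\,\wt C_N\|\varphi^{(1)}\|$.\qed

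\section{Appendix}\label{app}

\subsection{Connection between frequency truncations and the Orlicz norm}

\begin{proof}[Proof of Proposition \ref{refined}]
We may assume that $\eta:=\max(\|v\|_*,\|v\|_{H^{1/2}})$ is positive and finite. Let $E_\beta:=\{x:\ |v(x)|^2>4\eta^2\beta\}$. By Fubini's theorem,
$$
\int_{\R^{2N}}\big(\e^{|v|^2/4\eta^2}-1\big)\,dx=\int_0^\infty\e^\beta\,|E_\beta|\,d\beta\,.
$$
The values $\beta\leq1$ contribute at most
$$
\e\int_0^\infty|E_\beta|\,d\beta=\frac{\e}{4\eta^2}\,\|v\|^2_{L^2}\leq\frac1{\eta^2}\,\|v\|^2_{L^2}\,.
$$
For $\beta\geq1$ we have $|S_\beta v|\leq\eta\sqrt\beta$ everywhere, so that $|v-S_\beta v|\geq\eta\sqrt\beta\geq\eta$ on $E_\beta$. By Chebyshev's inequality and Plancherel's formula,
$$
|E_\beta|\leq\frac1{\eta^2}\,\|v-S_\beta v\|^2_{L^2}=\frac1{(2\pi)^{2N}\eta^2}\int_{|\xi|>\e^\beta}|\wh v(\xi)|^2\,d\xi\,.
$$
Multiply by $\e^\beta$ and integrate over $\beta\geq1$. Since $\int_{\{\e^\beta<|\xi|\}}\e^\beta\,d\beta=|\xi|$, we get
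$$
\int_1^\infty\e^\beta\,|E_\beta|\,d\beta\leq\frac1{(2\pi)^{2N}\eta^2}\int_{\R^{2N}}|\xi|\,|\wh v(\xi)|^2\,d\xi\,.
$$
The two contributions add up to at most $\eta^{-2}\|v\|^2_{H^{1/2}}\leq1$. Hence $\|v\|_{\cL}\leq2\eta$.
\end{proof}

\end{document}
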